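# Long induced detours and induced paths of many lengths in polynomial time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Berger, Seymour and Spirkl showed that one can decide in polynomial time whether two vertices $u,v$ of an $n$-vertex graph are joined by an induced path longer than $d(u,v)$. We extend this in two ways. First, a shortest induced $uv$-path of length at least $d(u,v)+k$ can be found in time $n^{O(k)}$. This answers their question, which was open even for $k=3$, and the linear exponent is optimal under the Exponential Time Hypothesis. Second, the $k$ smallest lengths of induced $uv$-paths can be computed in time $n^{O(k^4)}$. It follows that, for every fixed $k$, one can decide in polynomial time whether a graph has induced cycles of $k$ different lengths. This answers a question of Chudnovsky and Maier.

## 1. Introduction

Graphs are finite, simple and undirected, and the input graph $G$ has $n\ge2$ vertices. The length $|P|$ of a path $P$ is its number of edges. A *hole* is an induced cycle of length at least four.

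### Previous results

Berger, Seymour and Spirkl [1] gave a polynomial-time algorithm that decides whether there is an induced $uv$-path of length at least $d(u,v)+1$. Equivalently, it decides whether induced $uv$-paths of two different lengths exist. The running time is stated as $O(n^{16})$ in the preprint and $O(n^{18})$ in the journal version.

Chiu and Lu [2] reduced the time to $\tilde O(n^{2\omega})\subseteq O(n^{4.75})$, where $\omega$ is the matrix multiplication exponent. They also find a *shortest* non-shortest induced path when every vertex lies on a shortest $uv$-path. Nogler, Totschnig and Vassilevska Williams [7] recently showed that the decision problem is at least as hard as triangle detection.

Two natural extensions have remained open.

* **Longer detours.** Berger, Seymour and Spirkl asked whether, for fixed $k$, one can decide in polynomial time if there is an induced $uv$-path of length *at least* $d(u,v)+k$. They solved the version with length *exactly* $d(u,v)+k$. For "at least", they remarked that their method can be adjusted to $k=2$, and left every $k\ge3$ open.
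* **More lengths.** The algorithm of [1] can be used to test whether all holes of a graph have the same length [4]. Chudnovsky and Maier [3] showed how to decide in time $O(n^{7.75})$ whether a graph has induced cycles of three different lengths. They handled any fixed number of lengths in graphs of bounded treewidth, and asked whether this is possible in all graphs.

### New results

We settle both questions. All our algorithms are deterministic.

**Theorem 1.** Given $G$, $u$, $v$ and $k\ge1$, one can in time $n^{O(k)}$ find a shortest path among the induced $uv$-paths of length at least $d(u,v)+k$, or determine that there is none.

**Theorem 2.** Given $G$, $u$, $v$ and $k\ge1$, one can in time $n^{O(k^4)}$ compute the $k$ smallest distinct lengths of induced $uv$-paths (all of them, if there are fewer than $k$), together with an induced path of each of these lengths.

The problem solved in [1] is the decision version of the case $k=1$ of Theorem 1, and of the case $k=2$ of Theorem 2. The lengths in Theorem 2 may be arbitrarily far apart. We do not improve the running time of [2] for that special case.

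**Corollary 3.**

1. The $k$ smallest distinct lengths of induced cycles of $G$, with a cycle of each length, can be computed in time $n^{O(k^4)}$. In particular, one can decide in this time whether $G$ has induced cycles of at least $k$ different lengths.
2. If the shortest hole of $G$ has length $g$, then in time $n^{O(k)}$ one can find a shortest hole of length at least $g+k$, or determine that there is none.

A standard reduction shows that the exponent in Theorem 1 is optimal up to a constant factor.

**Proposition 4.** Each of the following problems is W[1]-hard with parameter $k$, and has no $f(k)n^{o(k)}$-time algorithm unless the Exponential Time Hypothesis (ETH) fails:

* deciding whether there is an induced $uv$-path of length at least $d(u,v)+k$;
* deciding whether there are induced $uv$-paths of at least $k$ different lengths.

### Method

From [1] we take the use of distance levels, dynamic programming over these levels, and the strategy of replacing parts of an unknown optimal path by computable substitutes. The difficulty is that a substitute may have neighbours on the rest of the path.

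We show that such interference creates a local configuration, called a *switch*, through which an induced path can gain length. The zigzag used to build a switch is related to the back-and-forth paths in [1] and in [2, Lemma 4]. Many switches on disjoint intervals of levels can be combined into paths that contradict the choice of the optimal path. Hence a few levels meet all these intervals, and guessing the vertices near those levels prevents the interference.

The proofs of Theorems 1 and 2 are self-contained.

## 2. Preliminaries

Two vertex sets, or subgraphs, *touch* if they share a vertex or an edge joins them. Otherwise they are *anticomplete*. We write $N[X]$ for the set of vertices touching $X$. Paths are oriented, $P[x,y]$ is the subpath of $P$ from $x$ to $y$, and juxtaposition denotes concatenation.

### Levels and cost

We may assume that $G$ is connected and $u\ne v$. The *level* of a vertex $x$ is $h(x)=d(u,x)$. An edge traversed from $x$ to $y$ has *cost*
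$$c(xy)=1+h(x)-h(y)\in\{0,1,2\}.$$
The cost of a path is the sum of the costs of its edges. Thus a path $Q$ from $a$ to $b$ has cost $c(Q)=|Q|+h(a)-h(b)$. In particular, a $uv$-path has cost $|Q|-d(u,v)$.

An edge or path of cost $0$ is *rising*. Every rising path is induced.

A path $Q$ from $a$ to $b$ meets at least $h(b)-h(a)+1$ levels and has $h(b)-h(a)+1+c(Q)$ vertices. So, for every set $Z$ of levels,
$$Q\text{ has at most }|Z|+c(Q)\text{ vertices with level in }Z.\tag{1}$$

### Windows

A *window* is an interval of integers $J=[\alpha,\beta]$ with $\beta-\alpha\ge4$. A path $A$ *passes* $J$ if its vertices with level in $J$ form a rising subpath from level $\alpha$ to level $\beta$. We denote this subpath by $A[J]$, and its vertex at level $i$ by $A_i$. All vertices of $A$ before $A[J]$ then have level less than $\alpha$, and all vertices after it have level greater than $\beta$.

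Let $D$ be a finite set of integers.

* A *gap* of $D$ is a maximal interval of $\mathbb Z\setminus D$.
* A level is *near* $D$ if it differs by at most $2$ from an element of $D$.
* $D$ *marks* a path $A$ if it contains the levels of the ends of $A$ and of the ends of all non-rising edges of $A$.

**Lemma 5.** Let $J$ be a gap of $D$ containing a level that is not near $D$. Suppose that $D$ marks $A$, and that $A$ has a vertex with level in $J$. Then $J$ is a window $[\alpha,\beta]$, the path $A$ passes $J$, and the levels $\alpha,\alpha+1,\beta-1,\beta$ are near $D$.

*Proof.* Every vertex of $A$ with level in $J$ is an interior vertex of $A$, and both its edges in $A$ are rising. It therefore lies on a rising subpath running through all of $J$. In particular, $J$ is finite. There is only one such subpath, since re-entering $J$ from above requires a non-rising edge with an end whose level is in $J$.

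Since $\alpha-1,\beta+1\in D$, the four stated levels are near $D$. As $J$ also contains a level not near $D$, we have $\beta-\alpha\ge4$. ∎

We also use the following standard fact, due to Gallai.

> **Interval fact.** If a finite family of integer intervals has no $m+1$ pairwise disjoint members, then some set of at most $m$ integers meets every member.

To prove it, repeatedly select the smallest right endpoint and discard the intervals containing it. The intervals whose right endpoints were selected are pairwise disjoint.

### Patterns and copies

A *pattern* is a graph $F$ on at most $n$ vertices, together with a level function $\lambda:V(F)\to\{0,\dots,n-1\}$ that differs by at most $1$ on the ends of each edge. Some vertices of $F$, called *pins*, are given prescribed images in $G$.

An *embedding* is an isomorphism $\varphi$ from $F$ onto an induced subgraph of $G$ that satisfies $h(\varphi(x))=\lambda(x)$ for all $x$ and sends each pin to its prescribed image.

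The next lemma is a form of the dynamic programming in [1].

**Lemma 6.** If a pattern has at most $m$ vertices on each level, then in time $n^{O(m)}$ one can find an embedding or determine that none exists.

*Proof.* For each level, list the at most $n^m$ embeddings of the part of $F$ on that level. Call two such embeddings, on consecutive levels, compatible if their union preserves adjacency and non-adjacency. Vertices whose levels differ by at least two are non-adjacent in both $F$ and $G$. So embeddings of $F$ correspond to sequences of choices, one per level, in which consecutive choices are compatible. Finding such a sequence is a reachability problem in a layered digraph of size $n^{O(m)}$. ∎

Suppose that $F$ is an induced subgraph of $G$, that $\lambda=h$, and that each pin is prescribed to map to itself. We then call an embedding $\varphi$ a *copy* of $F$, and we call $\varphi(x)$ a *substitute* if $\varphi(x)\ne x$.

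A copy always exists, namely the identity. To find some copy by Lemma 6, an algorithm needs to know only the abstract pattern and the images of the pins.

## 3. Switches

A *transit* of a window $J=[\alpha,\beta]$ is an induced path from level $\alpha$ to level $\beta$ such that

* its interior vertices have levels strictly between $\alpha$ and $\beta$, and
* it has at most three vertices on each level.

Let $A,B$ be anticomplete induced paths that both pass $J$. A *switch for $(A,B)$ on $J$* is a pair of transits of $J$, namely $X$ from $A_\alpha$ to $B_\beta$ and $Y$ from $B_\alpha$ to $A_\beta$, such that
$$c(X)+c(Y)>0.$$
The existence of a switch is symmetric in $A$ and $B$.

Let $A$ be a rising path from level $\alpha$ to level $\beta$. A *rerouting* of $A$ is a rising path $A'$ from level $\alpha$ to level $\beta$ with $A'_i=A_i$ for $i\in\{\alpha,\alpha+1,\beta-1,\beta\}$.

**Lemma 7 (finding a switch).** Let $J=[\alpha,\beta]$ be a window, and let $A,B$ be anticomplete rising paths from level $\alpha$ to level $\beta$. Let $A'$ be a rerouting of $A$ that touches $B$.

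(a) If $G[A'\cup B]$ contains a transit of positive cost from $A_\alpha$ to $B_\beta$, then it contains a switch for $(A,B)$ on $J$.

(b) If $B'$ is a rerouting of $B$ that is anticomplete to $A'$, then $G[A\cup B\cup A'\cup B']$ contains a switch for $(A,B)$ on $J$.

*Proof.* If $A'_i$ touches $B_j$, then $A'_i\ne A_i$. Hence
$$\alpha+2\le i\le\beta-2\quad\text{and}\quad\alpha+1\le j\le\beta-1.\tag{2}$$
So the vertices of $A'\cup B$ with levels strictly between $\alpha$ and $\beta$ induce a connected graph. Adding $A_\alpha$ and $B_\beta$ and taking a shortest path between them gives a transit from $A_\alpha$ to $B_\beta$. In the same way we get a transit from $B_\alpha$ to $A_\beta$. This proves (a).

For (b), it now suffices to find one transit of positive cost, either from $A_\alpha$ to $B_\beta$ or from $B_\alpha$ to $A_\beta$. Put
$$p=\min\{i:A'_i\text{ touches }B\},\qquad q=\min\{j:B_j\text{ touches }A'\}.$$
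Replacing $(A,B,A',B')$ by $(B',A',B,A)$ preserves the hypotheses and our goal, and exchanges $p$ and $q$. So we may assume that $p\le q$.

We have $A'_p\notin B$, since otherwise $A'_{p-1}$ would touch $B$. Let $B_j$ be the lowest neighbour of $A'_p$ in $B$. Then $j\ge q\ge p$.

Let $i\le p$ be maximum such that $A'_i$ touches $A$. Since $A'_{\alpha+2}$ is adjacent to $A_{\alpha+1}$, such an $i$ exists and $i\ge\alpha+2$. Moreover $A'_i\notin A$. If $i=p$, this holds because $A'_p$ touches $B$. If $i<p$, it holds because $A'_{i+1}$ does not touch $A$.

Let $A_\ell$ be the highest neighbour of $A'_i$ in $A$, and consider
$$Y=B_\alpha\cdots B_j\;\;A'_pA'_{p-1}\cdots A'_i\;\;A_\ell\cdots A_\beta .$$
The first and third pieces are anticomplete. By the choices of $p,j,i,\ell$, the middle piece is disjoint from both, and its only edges to them are $B_jA'_p$ and $A'_iA_\ell$. So $Y$ is an induced path, with at most three vertices on each level.

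By (2), and since $\ell\ge i-1\ge\alpha+1$, the interior of $Y$ lies strictly between levels $\alpha$ and $\beta$. Thus $Y$ is a transit. Its edge $B_jA'_p$ is not rising, because $j\ge p$. ∎

**Lemma 8 (combining switches).** Let $A,B$ be anticomplete induced paths with switches on $3m+1$ pairwise disjoint windows. Then there are induced paths $W_0,\dots,W_m$ from the first vertex of $A$ to the last vertex of $B$ such that:

(i) every vertex of $W_j$ lies in $A$, in $B$, or in the interior of a transit of one of these switches;

(ii) $c(W_m)\ge m$, and if $A$ and $B$ are rising then $c(W_0)<\dots<c(W_m)$;

(iii) each $W_j$ is shorter than every path that has $A$ as an initial subpath and $B$ as a final subpath.

*Proof.* Let the windows be $J_1,\dots,J_{3m+1}$ in increasing order, with switches $(X_i,Y_i)$. For a set $K\subseteq\{1,\dots,3m+1\}$ of odd size, define $W(K)$ as follows. Start along $A$. At each window $J_i$ with $i\in K$, change from $A$ to $B$ using $X_i$, or from $B$ to $A$ using $Y_i$, as appropriate. After the last change, follow $B$ to its end.

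If $x$ is an end of a transit that is used, then all earlier vertices of $W(K)$ are lower than $x$, and all later vertices are higher. So no repetition or chord involves vertices on opposite sides of $x$. These ends divide $W(K)$ into transits and subpaths of $A$ and $B$, all of which are induced. Hence $W(K)$ is an induced path, and it satisfies (i).

For (iii), let $R$ be a path that begins with $A$ and ends with $B$. We compare $W(K)$ with $R$ level by level.

* On a level strictly inside one of the windows, $W(K)$ has at most three vertices. The path $R$ has at least three: one in $A$, one in $B$, and one on the way down from the last vertex of $A$ to the first vertex of $B$.
* On every other level, the vertices of $W(K)$ belong to $A\cup B$, and hence to $R$.
* On the bottom level of a window $J_i$ with $i\in K$, the path $W(K)$ has one vertex and $R$ has at least two.

Therefore $|W(K)|<|R|$.

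It remains to choose the sets $K$. For $1\le j\le m$, let
$$K_j=\begin{cases}\{3j-1,\,3j\}&\text{if }c(X_{3j-1})>0,\\ \{3j-2,\,3j-1\}&\text{otherwise.}\end{cases}$$
For $0\le j\le m$, put $W_j=W(K_1\cup\dots\cup K_j\cup\{3m+1\})$.

Each $K_j$ describes an excursion from $A$ to $B$ and back. It uses $X_{3j-1}$ in the first case and $Y_{3j-1}$ in the second, so it always uses a transit of positive cost. Costs are non-negative, so $c(W_m)\ge m$. If $A$ and $B$ are rising, then $c(W_j)$ is exactly the total cost of the transits used, and this strictly increases with $j$. ∎

## 4. Long induced detours: proof of Theorem 1

Call an induced $uv$-path *long* if its cost is at least $k$. Suppose that a long path exists, and let $P$ be a shortest one.

The main case is $c(P)>2k+4$. In this case, let $S=P[u,s]$ be the minimal initial subpath of cost at least $k$, and let $T=P[t,v]$ be the minimal final subpath of cost at least $k$. Each has cost at most $k+1$. So $P$ is not covered by $S$, $T$ and one further edge. Hence $s$ precedes $t$, and $M=P[s,t]$ has at least two edges. In particular, $S$ and $T$ are anticomplete.

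**Lemma 9.** Suppose that $c(P)>2k+4$. One can choose $O(k)$ pins in $F=S\cup T$, including $u,s,t,v$, so that $\varphi(S)\,M\,\varphi(T)$ is an induced $uv$-path for every copy $\varphi$ of $F$.

*Proof.* The pair $(S,T)$ does not have switches on $3k+1$ pairwise disjoint windows. Otherwise Lemma 8 would give an induced $uv$-path of cost at least $k$ that is shorter than $P$. By the interval fact, some set of at most $3k$ levels meets every window carrying a switch for $(S,T)$.

Form $D$ by adding to this set the levels of $u$ and $v$, and the levels of the ends of all non-rising edges of $S$ and $T$. By minimality, $s$ and $t$ are ends of such edges, so $D$ marks $S$ and $T$. An edge of cost $1$ contributes one level, and an edge of cost $2$ contributes two. Thus $|D|\le5k+4$.

Pin all vertices of $F$ whose level is near $D$. By (1), there are at most $2(5|D|+k+1)=O(k)$ pins. Let $\varphi$ be a copy, and put $S'=\varphi(S)$ and $T'=\varphi(T)$.

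*Step 1: $S'$ is anticomplete to $T$, and $T'$ is anticomplete to $S$.*

Suppose that $\varphi(x)$ touches $y$, where $x\in S$ and $y\in T$. Then $\varphi(x)\ne x$, so $h(x)$ is not near $D$. The gap $J$ of $D$ containing $h(x)$ therefore also contains $h(y)$.

By Lemma 5, both $S$ and $T$ pass $J$, and $\varphi(S[J])$ and $\varphi(T[J])$ are reroutings of $S[J]$ and $T[J]$. These reroutings are anticomplete, because $\varphi$ is an embedding, and the first touches $T[J]$. Lemma 7(b) gives a switch for $(S,T)$ on $J$. This is impossible, since $J\cap D=\emptyset$.

The same argument applies with $S$ and $T$ exchanged.

*Step 2: $S'-s$ and $T'-t$ are anticomplete to the interior of $M$.*

Suppose that $S'-s$ touches the interior of $M$. Then a shortest $ut$-path $R$ in $G[S'\cup M]$ has length less than $|S|+|M|$. By Step 1, and because $P$ is induced, $R-t$ is anticomplete to $T-t$. So $RT$ is an induced $uv$-path shorter than $P$. Its cost is at least $c(T)\ge k$, a contradiction.

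If $T'-t$ touches the interior of $M$, take a shortest $sv$-path $R$ in $G[M\cup T']$. In the same way, $SR$ is a long path shorter than $P$, a contradiction.

Finally, $S'$ and $T'$ are anticomplete induced paths. Together with Step 2, this shows that $S'MT'$ is an induced path. ∎

**The algorithm.** Enumerate all patterns that consist of one path, or of two anticomplete paths, where each path has cost at most $2k+4$ with respect to $\lambda$. Allow as many pins as in Lemma 9, with all possible prescribed images.

Each path of such a pattern is determined by its first level, its length, and the positions and costs of its at most $2k+4$ non-rising edges. So there are $n^{O(k)}$ patterns, including the choices of pins and their images. By the count in (1), each pattern has $O(k)$ vertices on each level.

Apply Lemma 6 to each pattern. Whenever an embedding is found, form a candidate as follows.

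* If the image is one path, that path is the candidate.
* Suppose the image consists of a path $S'$ ending at $s$ and a path $T'$ starting at $t$. Look for a shortest $st$-path $M'$ in
$$G-\bigl((N[S'-s]\cup N[T'-t])\setminus\{s,t\}\bigr).$$
If there is one, the candidate is $S'M'T'$.

Return a shortest candidate that is a long induced $uv$-path. If there is no such candidate, report that no long path exists. The total time is $n^{O(k)}$.

**Correctness.** Any path returned is long. So it suffices to show that, when $P$ exists, some candidate is long and has length at most $|P|$.

If $c(P)\le2k+4$, then the pattern of $P$, with pins $u$ and $v$, is enumerated. Every copy of it is an induced $uv$-path of length $|P|$.

Otherwise the pinned pattern of Lemma 9 is enumerated. Whichever copy is found, Lemma 9 shows that $M$ lies in the graph displayed above. So $M'$ exists and $|M'|\le|M|$. The path $S'M'T'$ is induced by construction. It has cost at least $c(S')=c(S)\ge k$ and length at most $|P|$. This proves Theorem 1. ∎

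## 5. The $k$ smallest lengths: proof of Theorem 2

The *rank* of an induced $uv$-path $P$ is the number of distinct lengths of induced $uv$-paths that are smaller than $|P|$. The *runs* of $P$ are its maximal rising subpaths. They may be single vertices, and they partition $V(P)$.

We show how to compute a valid replacement for the first run of a path of small rank. We then delete the neighbourhood of this replacement and recurse.

### 5.1 Guards

Fix an induced $uv$-path $P$ of rank $r\ge1$. Let $\Lambda$ be the set of costs of induced $uv$-paths that are at most $c(P)$, so $|\Lambda|=r+1$. For a subpath $A$ of $P$, let $P_{>A}$ be the set of vertices of $P$ that come after $A$.

For a run $B$, put $\sigma(B)=c(P[y,v])$, where $y$ is any vertex of $B$. Different runs have different values of $\sigma$.

Call a vertex $y$ of $P$ *reachable* if there is a rising path $E$ from $u$ to $y$ such that $E\,P[y,v]$ is an induced path. If $y$ lies in the run $B$, then this path has cost $\sigma(B)\le c(P)$, so $\sigma(B)\in\Lambda$.

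If $y$ is reachable, then so are all later vertices of its run. Thus the reachable vertices of a run, if there are any, form a final subpath of that run. We call these subpaths *guards*. There are at most $r+1$ guards. Both $u$ and $v$ are reachable, so the first run is a guard and $v$ is the last vertex of a guard.

Call a run $B$ *relevant* if one of $\sigma(B),\sigma(B)+1,\sigma(B)+2$ belongs to $\Lambda$. There are at most $3(r+1)$ relevant runs. A *relevant pair* $(A,B)$ consists of a guard $A$ and a relevant run $B$ that comes after $A$ on $P$.

A switch for a relevant pair $(A,B)$ is *clean* if the interiors of its two transits are anticomplete to $P_{>B}$.

**Lemma 10.** No relevant pair has clean switches on $3r+1$ pairwise disjoint windows.

*Proof.* Suppose that $(A,B)$ does. Let $y$ be the first vertex of $A$, and let $b$ be the last vertex of $B$. Choose a rising path $E$ from $u$ to $y$ such that $Q=E\,P[y,v]$ is induced. Then $|Q|\le|P|$.

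The path $EA$ is rising and anticomplete to $B$, and the given switches are also switches for $(EA,B)$. Lemma 8 gives induced $ub$-paths $W_0,\dots,W_r$ of distinct lengths, all shorter than $Q[u,b]$.

Since $Q$ is induced and the switches are clean, each $W_j-b$ is anticomplete to $P_{>B}$. So the paths $W_j\,P[b,v]$ are induced $uv$-paths of $r+1$ distinct lengths, all smaller than $|P|$. This contradicts the definition of $r$. ∎

For each relevant pair $(A,B)$, use Lemma 10 and the interval fact to choose a set $D_{A,B}$ of at most $3r+5$ levels that

* meets every window carrying a clean switch for $(A,B)$, and
* contains the levels of the ends of $A$, the ends of $B$, and the first vertex of the guard contained in $B$, if there is one.

Let $F$ be the subgraph of $G$ induced by the union of the guards. Pin both ends of every guard. In addition, for each relevant pair $(A,B)$, pin all vertices of $F$ in $A\cup B$ whose level is near $D_{A,B}$. There are $O(r^2)$ relevant pairs, and each contributes $O(r)$ pins. So there are $O(r^3)$ pins in total.

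**Lemma 11.** For every copy $\varphi$ of $F$ and every guard $A$, no substitute in $\varphi(A)$ touches $P_{>A}$.

*Proof.* Fix $\varphi$. Suppose that the statement fails, and let $A$ be the last guard on $P$ for which it fails. Let $y$ be the first vertex of $A$. Choose a rising path $E$ from $u$ to $y$ such that $Q=E\,P[y,v]$ is induced. Note that $\varphi(A)$ is a rising path with the same ends as $A$.

Let $w$ be the last vertex of $P$ touched by a substitute in $\varphi(A)$, and let $B$ be the run containing $w$. Since $w\in P_{>A}$ and $A$ is a final subpath of its run, $B$ comes after $A$.

The vertex $w$ is not itself a substitute in $\varphi(A)$. If $w=v$, this follows because $v$ is pinned and $\varphi$ is injective. If $w\ne v$, it follows because otherwise the successor of $w$ on $P$ would also be touched. Let $z$ be the lowest substitute in $\varphi(A)$ that is adjacent to $w$, and put
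$$Q'=E\;\varphi(A)[y,z]\;P[w,v].$$

*Step 1: $Q'$ is an induced path, and $(A,B)$ is a relevant pair.*

The part of $Q'$ from $u$ to $z$ is rising. Each of its vertices is either a substitute in $\varphi(A)$, or a vertex of $Q$ strictly before the last vertex of $A$. Vertices of the second kind are anticomplete to $P_{>A}$, because $Q$ is induced. By the choice of $w$ and $z$, the only contact between vertices of the first kind and $P[w,v]$ is the edge $zw$. So $Q'$ is an induced path.

The vertex $z$ is lower than the last vertex of $A$, and $w$ comes after $A$. Hence $|Q'|<|Q|\le|P|$. It follows that $c(zw)+\sigma(B)=c(Q')\in\Lambda$, so $B$ is relevant.

*Step 2: restricting to a window.*

Write $D=D_{A,B}$. Since $z$ is a substitute in $\varphi(A)$, its level is not near $D$. Let $J$ be the gap of $D$ containing $h(z)$. It also contains $h(w)$. The set $D$ marks $A$ and $B$, so by Lemma 5, $J=[\alpha,\beta]$ is a window that both paths pass. Also $\alpha+2\le h(z)\le\beta-2$, and so $\alpha<h(w)<\beta$.

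The paths $A$ and $B$ are anticomplete. Indeed, the only possible edge between them would join the last vertex of $A$, which has level at least $\beta$, to the first vertex of $B$, which has level at most $\alpha$.

By the choice of pins, $A'=\varphi(A[J])$ is a rerouting of $A[J]$. It touches $B[J]$ through the edge $zw$. We claim that
$$A[J],\ B[J]\text{ and }A'\text{ are all anticomplete to }P_{>B}.\tag{3}$$
For $A[J]$ and $B[J]$, this holds because $P$ is induced and the level of the last vertex of $B$ lies in $D$, hence outside $J$. For $A'$, it then follows from the choice of $w$.

*Step 3: there is a clean switch for $(A,B)$ on $J$.*

Suppose first that $zw$ is not rising. Then $Q'[A_\alpha,B_\beta]$ is a transit of positive cost in $G[A'\cup B[J]]$. Lemma 7(a) gives a switch in this graph, and the switch is clean by (3).

Suppose instead that $zw$ is rising. Then $Q'$ shows that $w$ is reachable, so $w$ belongs to a guard $B^*\subseteq B$. The set $D$ marks $B^*$, so $B^*$ passes $J$. Hence $B[J]$ is contained in $B^*$, and thus in $F$.

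By the choice of pins, $B'=\varphi(B[J])$ is a rerouting of $B[J]$. It is anticomplete to $A'$, because $\varphi$ is an embedding. The guard $B^*$ comes after $A$, so by the choice of $A$, no substitute in $\varphi(B^*)$ touches $P_{>B^*}=P_{>B}$. Together with (3), this shows that
$$A[J]\cup B[J]\cup A'\cup B'$$
is anticomplete to $P_{>B}$. Lemma 7(b) now gives a clean switch.

In both cases $J$ carries a clean switch for $(A,B)$ and is disjoint from $D_{A,B}$. This contradicts the choice of $D_{A,B}$. ∎

### 5.2 Replacing the first run

**Lemma 12.** Given $G,u,v$ and $r\ge1$, one can compute in time $n^{O(r^3)}$ a family $\mathcal S$ of rising paths starting at $u$ with the following property. Let $P$ be any induced $uv$-path of rank between $1$ and $r$, and let $e$ be the last vertex of its first run. Then some $S'\in\mathcal S$ ends at $e$ and makes $S'\,P[e,v]$ an induced path. This path has length $|P|$.

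*Proof.* Enumerate all patterns formed from a sequence of at most $r+1$ disjoint rising paths, where the only further edges allowed join the last vertex of one path to the first vertex of the next. Allow $O(r^3)$ pins, as in Section 5.1, with all possible prescribed images.

Each rising path of a pattern is determined by its first and last levels. So there are $n^{O(r^3)}$ pinned patterns, and each has at most $r+1$ vertices on each level. Apply Lemma 6 to each of them. Whenever an embedding is found and the image of the first path starts at $u$, add that image to $\mathcal S$.

For a given $P$, the pinned pattern $F$ of Section 5.1 is among those enumerated, so some copy $\varphi$ of $F$ is found. Let $S$ be the first run of $P$, which is also its first guard. Then $S'=\varphi(S)\in\mathcal S$ is a rising path from $u$ to $e$.

Each vertex of $S'-e$ is either a vertex of $S-e$ or a substitute. In the first case it is anticomplete to $P_{>S}$ because $P$ is induced, and in the second case by Lemma 11. Hence $S'\,P[e,v]$ is an induced path. Its length is $|P|$, since $|S'|=h(e)=|S|$. ∎

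### 5.3 The recursion

Define a procedure $\mathrm{List}(G,u,v,r)$ as follows. Each call computes levels afresh, in its own graph and from its own first terminal.

1. If there is no $uv$-path, stop. Otherwise restrict $G$ to the component containing $u$, and output a shortest $uv$-path. If $r=0$ or $u=v$, stop.
2. Compute the family $\mathcal S$ of Lemma 12.
3. For every $S'\in\mathcal S$ and every vertex $s$ such that $S's$ is an induced path whose last edge is not rising, let
$$G'=G-(N[S']\setminus\{s\}).$$
If $v\in V(G')$, output $S'R$ for every path $R$ output by $\mathrm{List}(G',s,v,r-1)$.

We prove by induction on $r$ that every output is an induced $uv$-path, and that for every induced $uv$-path $P$ of rank at most $r$, some output has length $|P|$.

In step 3, the definition of $G'$ ensures that every induced $sv$-path $R$ of $G'$ gives an induced $uv$-path $S'R$ of $G$. This proves the first assertion. Moreover, $S'R$ contains a non-rising edge, so
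$$|S'R|=|S'|+1+|R|>d(u,v).\tag{4}$$

If $P$ has rank $0$, then step 1 outputs a path of length $|P|$. Otherwise, let $s$ be the vertex that follows the first run of $P$, and take $S'$ as in Lemma 12. Step 3 considers the pair $(S',s)$, and $P[s,v]$ is an induced path of the corresponding graph $G'$.

By (4), distinct lengths smaller than $|P[s,v]|$ of induced $sv$-paths of $G'$ give distinct lengths of induced $uv$-paths of $G$ lying strictly between $d(u,v)$ and $|P|$. There are at most $r-1$ such lengths. So $P[s,v]$ has rank at most $r-1$ in $G'$. By induction, the recursive call outputs a path $R$ of length $|P[s,v]|$, and then $|S'R|=|P|$. This completes the induction.

The recursion has depth at most $r$. Each call takes time $n^{O(r^3)}$ apart from its recursive calls, of which there are $n^{O(r^3)}$. So the total time is $n^{O(r^4)}$ for $r\ge1$.

Run $\mathrm{List}(G,u,v,k-1)$ and keep one path for each of the $k$ smallest lengths in the output. This proves Theorem 2. ∎

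## 6. Induced cycles and the lower bound

**Proof of Corollary 3.** For each induced three-vertex path $xyz$, let
$$G_{xyz}=G-(N[y]\setminus\{x,z\}).$$
The holes of $G$ containing $xyz$ are exactly the cycles obtained by adding $y$ to an induced $xz$-path of $G_{xyz}$. Adding $y$ increases the length by $2$.

For part 1, apply Theorem 2 to each $(G_{xyz},x,z)$, and test separately for a triangle. This suffices, because each of the $k$ smallest elements of a union of sets is among the $k$ smallest elements of one of those sets.

For part 2, let $d_{xyz}$ be the distance from $x$ to $z$ in $G_{xyz}$. Then $g=2+\min d_{xyz}$. For each triple with $d_{xyz}$ finite, put $k'=g+k-2-d_{xyz}$, so that $k'\le k$. If $k'\le0$, take a shortest $xz$-path of $G_{xyz}$. Otherwise apply Theorem 1 with parameter $k'$. Return the shortest of the resulting holes, if there is one. ∎

**Proof of Proposition 4.** We use a chain-of-cliques construction of the kind that is standard for induced path problems; compare [6].

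In *Multicoloured Independent Set*, the input is a graph $H$ whose vertex set is partitioned into cliques $V_1,\dots,V_q$. The question is whether $H$ has an independent set of size $q$. This problem is W[1]-hard with parameter $q$, and under ETH it has no $f(q)|V(H)|^{o(q)}$-time algorithm [5, Chapters 13 and 14].

Assume that $q\ge2$. Add vertices $x_0,\dots,x_q$, and for each $i\in\{1,\dots,q\}$ join $x_{i-1}$ and $x_i$ to all of $V_i$. Call the resulting graph $H^+$, and put $u=x_0$ and $v=x_q$. Form $G$ by adding one $uv$-path of each length $2,\dots,2q-1$, each with its own new interior vertices. Then $d(u,v)=2$, and every induced $uv$-path other than the added ones lies in $H^+$.

For each $j$, the graph $H^+-x_j$ is partitioned into $q$ cliques: $V_i\cup\{x_{i-1}\}$ for $i\le j$, and $V_i\cup\{x_i\}$ for $i>j$. An induced path has at most two vertices in any clique. So an induced path of $H^+$ has at most $2q+1$ vertices, and if equality holds then it contains every $x_j$.

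In the case of equality, the path contains at most one vertex of each $V_i$, since it has no triangle. It therefore contains exactly one, say $y_i$. The path is then $x_0y_1x_1\cdots y_qx_q$, and $\{y_1,\dots,y_q\}$ is independent. Conversely, every independent set of size $q$ in $H$ gives such an induced path.

Hence the following statements are equivalent:

* $H$ has an independent set of size $q$;
* $G$ has an induced $uv$-path of length at least $d(u,v)+(2q-2)$;
* $G$ has induced $uv$-paths of at least $2q-1$ different lengths.

Both parameters are linear in $q$, and $G$ has polynomial size. The proposition follows. ∎

It remains open whether the exponent $O(k^4)$ in Theorem 2 can be reduced to $O(k)$.
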